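\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cont}{\operatorname{Cont}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tG}{\widetilde G}

\begin{document}

\title[Bounded cohomology of contactomorphism groups]{Bounded cohomology of contactomorphism groups of spheres and subcritical open books}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the contactomorphism group of the standard sphere $S^{2n+1}$ is boundedly acyclic for $n\geq 2$, so that flat contact sphere bundles in these dimensions satisfy no Milnor--Wood inequality. More generally, the identity component of the contactomorphism group is boundedly acyclic for every closed contact manifold of dimension at least five that is supported by an open book with subcritical pages.
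\end{abstract}

\section*{Introduction}

The Milnor--Wood inequality says that the Euler class of flat circle bundles is bounded, and Ghys asked whether the same is true for flat $S^3$-bundles. Monod and Nariman \cite{MN23} showed that it is not. They also proved that the bounded cohomology of $\Diff_+(S^1)$ is the polynomial ring on the Euler class. Fournier-Facio, Monod and Nariman proved that $\Diff_+(\R^m)$ is boundedly acyclic and asked about spheres \cite[Question 6.7]{FMN24}. Zhou \cite{Zho24} then proved that $\Diff_+(S^m)$ is boundedly acyclic for $m\geq4$.

The group $\Diff_+(S^1)$ is also the contactomorphism group of the circle, and part of its rigidity survives in higher dimensional contact geometry. Givental's nonlinear Maslov index \cite{Giv90,BS07} is an analogue of the translation number, and it gives a nonzero class in $H^2_b$ of the universal cover of $\Cont_0(\R P^{2n+1})$. For the standard spheres, Fraser, Polterovich and Rosen \cite{FPR18} showed that all conjugation invariant norms are bounded, so there are no unbounded quasimorphisms. Courte and Massot \cite{CM18} extended this to open books with flexible pages. In terms of bounded cohomology, these results concern degree two. Vanishing in all degrees was proved by Campagnolo, Fournier-Facio, Lodha and Moraschini \cite{CFFLM23} for compactly supported contactomorphisms of $\R^{2n+1}$ and other portable contact manifolds. To our knowledge, the bounded cohomology has not been computed for any closed contact manifold of dimension greater than one.

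In particular, the contact forms of the two questions above have remained open. They do not follow from the smooth ones, because bounded acyclicity does not pass to subgroups. Indeed, $\Cont_0(S^{2n+1})$ contains $\mathrm{PU}(n+1,1)$ and $\mathrm{Sp}(2n+2,\R)$, and on these groups the Euler class is bounded \cite{Gro82}. Our main result settles both questions in dimension at least five.

\begin{thm}\label{main}
For $n\geq2$, the group $\Cont_0(S^{2n+1},\xi_{\mathrm{st}})$ is boundedly acyclic. So are its universal cover and the group of all contactomorphisms of $(S^{2n+1},\xi_{\mathrm{st}})$.
\end{thm}

\begin{corollary}\label{euler}
For $n\geq2$, every nonzero real characteristic class of positive degree of flat $\Cont_0(S^{2n+1},\xi_{\mathrm{st}})$-bundles is unbounded. In particular the Euler class, which is nonzero, is unbounded.
\end{corollary}

The method applies to a much larger class of manifolds.

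\begin{thm}\label{general}
Let $(V,\xi)$ be a closed connected contact manifold of dimension $2n+1\geq5$, supported by an open book with subcritical Weinstein pages. Then $\Cont_0(V,\xi)$ and its universal cover are boundedly acyclic.
\end{thm}

The monodromy is arbitrary. Trivial monodromy gives the ideal boundary of $F\times\C^2$ for any Weinstein manifold $F$ of finite type and positive dimension. In each odd dimension $\geq 7$, these examples already realize every finitely presented fundamental group.

Our strategy comes from \cite{Zho24}, which builds on the generic relations of \cite{MN23}. Zhou punctures the sphere, joins the punctures by arcs, and lets the group act on a complex of disjoint germs of such arcs. General position controls the complex and its quotient. The stabilizers are boundedly acyclic because the complement of the arcs is a product with $\R$, in which supports can be displaced.

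Two changes are needed in the contact category. First, contactomorphisms cannot have freely prescribed germs along arcs, and we have no control of the contact mapping class groups involved. We therefore replace germs by cosets in the universal cover. This gives a criterion (Proposition \ref{criterion}) that holds in any contact manifold. Second, a smooth product structure is of no use for displacing by contactomorphisms. Our main lemma (Lemma \ref{mainlemma}) uses Gromov's $h$-principle to make the deleted set follow the orbits of a contact flow. It allows deleted cells of any subcritical dimension in any position. This is what lets us remove the skeleton of a page one cell at a time and prove Theorem \ref{general}.

We do not treat $S^3$, nor flexible pages with critical handles. In both cases the cells to be deleted are Legendrian, and they cross each other in generic isotopies.

\begin{notation}
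The following conventions hold throughout.
\begin{itemize}
\item We fix $n\geq2$. Unless stated otherwise, contact manifolds are cooriented, have dimension $2n+1$ and have no boundary, and contactomorphisms are smooth and preserve the coorientation. We write $I=[0,1]$.
\item For a contact manifold $W$, let $G(W)$ be the group of time-one maps of compactly supported contact isotopies. Let $\tG(W)$ be the group of such isotopies modulo compactly supported homotopy with fixed endpoints. For closed $W$, these are $\Cont_0(W)$ and its universal cover.
\item A subset of $W$ is \emph{thin} if it is closed and is contained in a countable union of submanifolds of dimension at most $n-1$.
\item A \emph{cell} in $W$ is an isotropic submanifold that is closed as a subset of $W$ and is diffeomorphic to $\R^j$ for some $0\leq j\leq n-1$.
\item Groups are discrete when we take their cohomology. A group $G$ is \emph{boundedly acyclic} if $H^q_b(G)=H^q_b(G,\R)$ vanishes for all $q>0$.
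\end{itemize}
\end{notation}

\section{Tools in bounded cohomology and contact topology}

\subsection{Tools in bounded cohomology: amenable extensions and displacement}

For a Banach space $E$ with an isometric $G$-action, $H^\bullet_b(G,E)$ is the cohomology of the complex $\ell^\infty(G^{\bullet+1},E)^G$. We use the following standard facts.

\begin{proposition}[\cite{Gro82,Mon01}]\label{standard}
Let $G$ be a group.
\begin{enumerate}
\item A surjective homomorphism with amenable kernel induces an isomorphism on $H^\bullet_b$.
\item If $S$ is normal in $G$ and $G/S$ is amenable, then $H_b^\bullet(G)\to H_b^\bullet(S)$ is injective.
\item For any subgroup $S\leq G$, we have $H^\bullet_b(G,\ell^\infty(G/S))\cong H^\bullet_b(S)$.
\item A short exact sequence of coefficient modules that splits as a sequence of Banach spaces induces a long exact sequence in bounded cohomology.
\end{enumerate}
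\end{proposition}

The kernel of $\tG(W)\to G(W)$ is abelian, so these two groups have the same bounded cohomology.

\begin{thm}[{\cite[Theorem 1.3]{CFFLM23}}]\label{ccc}
Suppose that for every finitely generated subgroup $S\leq G$ there is $t\in G$ with $[S,t^iSt^{-i}]=1$ for all $i\geq1$. Then $G$ is boundedly acyclic.
\end{thm}

We will only be able to displace supports finitely many times. A standard ultrapower argument shows that this is enough.

\begin{definition}
A contact manifold $W$ is \emph{self-displacing} if for every compact set $A\subset W$ and every $m\geq 1$ there is $t\in G(W)$ with $t^i(A)\cap A=\varnothing$ for $1\leq i\leq m$.
\end{definition}

\begin{lemma}\label{displace}
If $W$ is self-displacing, then $G(W)$ is boundedly acyclic.
\end{lemma}

\begin{proof}
Let $G^*$ be the ultrapower of $G=G(W)$ along a nonprincipal ultrafilter on $\mathbb N$. Consider finitely many elements of $G^*$, represented by sequences $(g^1_m),\dots,(g^r_m)$. Let $A_m$ be the union of the supports of $g^1_m,\dots,g^r_m$, and choose $t_m\in G$ whose first $m$ powers displace $A_m$. Then $g^a_m$ commutes with $t_m^ig^b_mt_m^{-i}$ whenever $1\leq i\leq m$. So $t=(t_m)$ is as in Theorem \ref{ccc}, and $G^*$ is boundedly acyclic.

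Taking ultralimits extends every bounded cocycle on $G$ to a bounded cocycle on $G^*$. Hence the restriction $H^\bullet_b(G^*)\to H^\bullet_b(G)$ to the diagonal subgroup is onto.
\end{proof}

\subsection{Tools in contact topology: general position, approximation and the main lemma}

We often \emph{cut off} a contact isotopy. This means that we multiply its contact Hamiltonian by a function equal to $1$ near the track of a given set. The new isotopy agrees with the old one near that set.

\begin{lemma}\label{transversal}
Let $A,B\subset W$ be thin and let $k\in\{0,1,2\}$. Let $f_u$, $u\in I^k$, be a smooth family of contactomorphisms, supported in a common compact set if $k>0$. Assume that $A\cap\bigcup_uf_u(B)$ is compact and that $f_u(B)\cap A=\varnothing$ for $u\in\partial I^k$. Then there is a smooth compactly supported family $p_u\in G(W)$ such that
$$p_uf_u(B)\cap A=\varnothing\qquad\text{for all }u\in I^k.$$
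It can be chosen arbitrarily $C^\infty$-close to the identity, equal to the identity for $u\in\partial I^k$, and homotopic to the constant family relative to $\partial I^k$.
\end{lemma}

\begin{proof}
Let $\Omega$ be a relatively compact open neighborhood of $A\cap\bigcup_u f_u(B)$. Choose compactly supported contact vector fields $X_1,\dots,X_l$ that span the tangent spaces along $\overline\Omega$. For $v\in\R^l$, let $P_v$ be the composition of their flows for times $v_1,\dots,v_l$. Put $p_u=P_{\rho(u)v}$, where $\rho(u)=\prod_{i=1}^k u_i(1-u_i)$.

The closed set $\bigcup_uf_u(B)-\Omega$ is disjoint from $A$, and its image under $p_u$ remains so for small $v$. Where $f_u(x)\in\Omega$ and $u\notin\partial I^k$, the map $v\mapsto p_uf_u(x)$ is a submersion for small $v$. Apply parametric transversality to each pair of submanifolds covering $A$ and $B$. Since $k+2(n-1)<2n+1$, almost every small $v$ works. Scaling $v$ gives the homotopy.
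\end{proof}

\begin{lemma}\label{baire}
Let $T$ be a closed subset of a contact manifold $M$, and let $A,B$ be thin subsets of $M-T$. Then some contactomorphism $g$ of $M$ fixes $T$ pointwise and satisfies $g(B)\cap A=\varnothing$.
\end{lemma}

\begin{proof}
The contactomorphisms fixing $T$ pointwise form a closed subgroup of $\Diff(M)$ in the compact-open $C^\infty$ topology, hence a Baire space. For compact subsets $A'\subset A$ and $B'\subset B$, the condition $g(B')\cap A'=\varnothing$ is open. It is dense by Lemma \ref{transversal}, applied in $M-T$ with $k=0$. Finally, $A$ and $B$ are $\sigma$-compact.
\end{proof}

For a closed set $A\subset W$, let $\tG_A$ be the image of $\tG(W-A)$ in $\tG(W)$. It surjects onto $G(W-A)$ with abelian kernel, so
\begin{equation}\label{same}
H^\bullet_b(\tG_A)\cong H^\bullet_b(G(W-A)).
\end{equation}
Part (1) of the next lemma is the fragmentation argument of \cite{BIP08,Tsu08}, which is used in the contact setting in \cite{CM18}. Part (2) is its two-parameter version.

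\begin{lemma}\label{factor}
Let $A,B\subset W$ be disjoint thin sets.
\begin{enumerate}
\item If $g\in\tG(W)$ and $g(B)\cap A=\varnothing$, then $g\in\tG_A\tG_B$.
\item $\tG_A\cap\tG_B=\tG_{A\cup B}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{transversal} with $k=1$, the class $g$ is represented by an isotopy with $g_t(B)\cap A=\varnothing$ for all $t$. Cut it off to an isotopy $a_t$ that is supported in $W-A$ and agrees with $g_t$ near $B$. Then $a_t^{-1}g_t$ is supported in $W-B$.

(2) The inclusion $\supset$ is clear. Suppose that $g$ is represented both by $a_t$, supported in $W-A$, and by $b_t$, supported in $W-B$. Let $f_{s,t}$ be a homotopy with
$$f_{0,t}=a_t,\qquad f_{1,t}=b_t,\qquad f_{s,0}=\id,\qquad f_{s,1}=a_1=b_1.$$
On the boundary of the square we have $f_{s,t}(B)\cap A=\varnothing$. By Lemma \ref{transversal} with $k=2$, we may assume this on the whole square.

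Choose a function $\chi$ equal to $1$ near $\bigcup f_{s,t}(B)$ and to $0$ near $A$. Let $h_{s,t}$ be the Hamiltonian of the path $s\mapsto f_{s,t}$. It vanishes for $t=0,1$. Let $s\mapsto f'_{s,t}$ be the path that starts at $a_t$ and has Hamiltonian $\chi h_{s,t}$. Then $f'$ is a homotopy with fixed endpoints. It is the identity near $A$ and agrees with $f$ near $B$. So $f'_{1,t}$ represents $g$ and is supported in $W-(A\cup B)$.
\end{proof}

A \emph{formal isotropic embedding} is an embedding $f$ together with a homotopy, through monomorphisms covering $f$, from $df$ to an isotropic monomorphism. We need the following form of Gromov's $h$-principle.

\begin{thm}[{\cite[Theorem 12.4.1]{EM02}, \cite[Theorem 7.11]{CE12}}]\label{gromov}
Consider manifolds of dimension at most $n-1$ in a contact manifold of dimension $2n+1$. A formal isotropic embedding that is genuine outside a compact set is formally isotopic to a $C^0$-close genuine one. Two isotropic embeddings joined by a compactly supported formal isotopy are joined by a genuine one. All these isotopies can be taken compactly supported.
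\end{thm}

\begin{lemma}\label{approx}
Let $T\subset M$ be thin, and let $\Lambda$ be a finite disjoint union of cells in $M-T$. Let $f_s\colon\Lambda\to M$ be a homotopy of the inclusion that is stationary outside a compact subset of $\Lambda$. Then there is $\psi\in G(M-T)$ such that $\psi|_\Lambda$ is as $C^0$-close to $f_1$ as we wish.
\end{lemma}

\begin{proof}
We treat one cell at a time, adding the other cells in their current positions to $T$. So let $\Lambda$ be a single cell, of dimension $j\leq n-1$. We have $(j+1)+(n-1)<2n+1$ and $2j+2\leq2n+1$. Hence a small compactly supported perturbation turns $f_s$ into an isotopy of embeddings in $M-T$. By homotopy lifting, this isotopy underlies a formal isotropic isotopy of the inclusion.

Theorem \ref{gromov}, applied in $M-T$, gives a compactly supported isotropic isotopy from the inclusion to an embedding close to $f_1$. It extends to a compactly supported contact isotopy of $M-T$ by isotopy extension \cite[Theorem 2.6.2]{Gei08}.
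\end{proof}

We now describe the manifolds in which displacement will take place. Let $(F,\lambda)$ be a connected Weinstein manifold of finite type and dimension $2n-2$. Let $Z$ be its Liouville vector field and $\phi$ its exhausting Morse function. Put
$$H=F\times\R^3,\qquad\alpha=\lambda+dz-y\,dx.$$
For $F=\C^{n-1}$, this is the standard $\R^{2n+1}$. The translations $\tau_s$ in the $x$-direction preserve $\alpha$. The vector field
$$\nu=Z+\tfrac12(x\partial_x+y\partial_y)+z\partial_z$$
is complete and satisfies $L_\nu\alpha=\alpha$. For $R$ above all critical values of $\phi$, put
$$Q_R=\{\phi+x^2+y^2+z^2\leq R\},\qquad O_R=H-Q_R.$$
The set $S=\operatorname{Skel}(F)\times\{0\}$ is thin. The flow of $\nu$ identifies $H-S$ with $\partial Q_R\times\R$, and $O_R$ with $\partial Q_R\times(0,\infty)$. We record two facts, for $1\leq j\leq n-1$.

\begin{itemize}
\item[(a)] \emph{Any two maps $(D^j,\partial D^j)\to(H,O_R)$ are homotopic as maps of pairs.} Indeed, such a map can be perturbed off $S$, pushed into $O_R$ by the flow of $\nu$, and then contracted to a point. Moreover $O_R$ is connected, because $H-S$ is.
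\item[(b)] \emph{For each $c\in\R$, there is a $\tau$-invariant cell of dimension $j$ inside $\{z=c\}$.} Indeed, the end of $F$ has the form $([0,\infty)\times\Sigma,e^r\eta)$, where $(\Sigma,\eta)$ is a contact manifold of dimension $2n-3$. Take a closed isotropic disc of dimension $j-1\leq n-2$ in $\Sigma$. Let $\Delta\subset F$ be the graph, over the interior of this disc, of a positive function tending to infinity at the boundary. Then $\lambda|_\Delta=0$, and $\Delta\times\{y=0,\ z=c\}$ is the required cell.
\end{itemize}

A \emph{ray} in $H$ is the image of $[0,\infty)$ under a proper isotropic embedding $\R\to H$. A \emph{star} is a finite nonempty union of rays that have a common origin and are otherwise disjoint. Since $n\geq2$, stars are thin. The following lemma replaces the product structure used in \cite{Zho24}. Its proof is an engulfing argument.

\begin{lemma}[Main lemma]\label{mainlemma}
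Let $J\subset H$ be a finite disjoint union of stars and of cells of positive dimension. Then $H-J$ is self-displacing.
\end{lemma}

\begin{proof}
Fix a compact set $A\subset H-J$ and $m\geq1$. Choose $R$ with $A\subset\Int Q_R$, and write $O=O_R$. If $g$ is a contactomorphism of $H$ that fixes $A$ pointwise, we may replace $J$ by $g(J)$. Indeed, if $t$ works for $g(J)$, then $g^{-1}tg$ works for $J$.

\textbf{Step 1: Reduce to the case where $J$ lies in $O$ except for finitely many discs.}
Choose one ray in each star. These rays are pairwise disjoint and miss $A$. Slide each of them into itself, by a compactly supported isotopy of a slightly longer arc, until it lies in $O$. By isotopy extension, this is realized by an element of $G(H-A)$. So we may assume that the chosen rays, and hence all origins, lie in $O$.

Each remaining ray now has both of its ends in $O$, and each cell meets $Q_R$ in a compact set. Choose a large compact subarc in each remaining ray, away from its origin, and a large compact disc in each cell. We obtain pairwise disjoint compact isotropic discs $D_1,\dots,D_k\subset J$, of dimensions between $1$ and $n-1$, such that
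$$J_\infty=J-\bigcup_i\Int D_i$$
is a thin subset of $H$ contained in $O$. We regard each $D_i$ as a map of pairs from a disc to $(H-A,O)$.

\textbf{Step 2: Displace $A$ in the complement of cells homotopic to these discs.}
By (b), there are disjoint $\tau$-invariant cells $L_1,\dots,L_k$ with $\dim L_i=\dim D_i$. Let $L$ be their union. Choose closed discs $E_i\subset L_i$ with $L_i-\Int E_i\subset O$. By (a), $E_i$ is homotopic to $D_i$ as a map of pairs into $(H,O)$. Using an outer collar of $\partial E_i$, extend these homotopies to a compactly supported homotopy $f_s$ of the inclusion of $L$ that keeps every $L_i-\Int E_i$ in $O$. Then
$$f_1(L)\subset O\cup\bigcup_i D_i\subset H-A.$$
Lemma \ref{approx} gives $\psi\in G(H)$ with $\psi|_L$ so close to $f_1$ that:
\begin{itemize}
\item $\psi(L)\cap A=\varnothing$, and $\psi(L_i-\Int E_i)\subset O$ for all $i$;
\item $\psi(E_i)$ is homotopic to $D_i$ as a map of pairs into $(H-A,O)$.
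\end{itemize}

The contact flow $\psi\tau_s\psi^{-1}$ preserves $\psi(L)$. The coordinate $x$ is bounded on $\psi^{-1}(A)$, so there is $s_0$ such that this flow displaces $A$ at all times $s\geq s_0$. The track of $A$ for $0\leq s\leq ms_0$ is a compact subset of $H-\psi(L)$. Cut off the flow near this track, and let $t$ be the time-$s_0$ map of the resulting flow. Then $t^i(A)\cap A=\varnothing$ for $1\leq i\leq m$.

Let $U$ be the complement of the support of the cut-off flow. It is an open set containing $\psi(L)$ and $O'=O_{R'}$ for some $R'>R$. If $J\subset U$, then $t\in G(H-J)$ and we are done.

\textbf{Step 3: Move $J$ into $U$ without moving $A$.}
Since $J_\infty$ is closed and misses $Q_R$, it lies in $O_{R_1}$ for some $R_1>R$. Multiply the Hamiltonian of $\nu$ by a function equal to $0$ near $Q_R$ and to $1$ on $O_{R_1}$. The resulting complete contact flow fixes $Q_R$ pointwise, preserves $O$, and eventually carries $O_{R_1}$ into $O'$. Apply it to $J$. We may then assume that $J_\infty\subset O'$, and the homotopy classes of the $D_i$ in $(H-A,O)$ have not changed.

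Enlarge $E_i$ to a disc $E_i'\subset L_i$ with $\psi(\partial E_i')\subset O'$. Then $D_i$ and $\psi(E'_i)$ are homotopic in $(H-A,O)$, and both have boundary in $O'$. Pushing the homotopy outward along the orbits of $\nu$, while fixing $Q_R$, shows that they are homotopic in $(H-A,O')$. Now attach the track of the boundary to $\psi(E_i')$ as a collar. This shows that $D_i$ is homotopic in $H-A$, relative to a neighborhood of its boundary, to a map into $\psi(L)\cup O'\subset U$.

Apply Lemma \ref{approx} with $M=H-A$, $T=J_\infty$ and $\Lambda=\bigcup_i\Int D_i$. We obtain $g\in G(H-A-J_\infty)$ with $g(D_i)\subset U$ for all $i$. It fixes $A$ and $J_\infty$ pointwise, so $g(J)\subset U$, as required.
\end{proof}

\section{The main theorem}

We first prove a criterion that is valid in any contact manifold $W$. Let $C_1,\dots,C_N\subset W$ be pairwise disjoint thin sets. For $\sigma\subset\{1,\dots,N\}$, put
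$$C_\sigma=\bigcup_{e\in\sigma}C_e,\qquad\Gamma=\tG(W),\qquad\Gamma_\sigma=\tG_{C_\sigma},\qquad Y_\sigma=\Gamma/\Gamma_\sigma.$$
Note that $Y_\varnothing$ is a point.

\begin{definition}
An element $y=g\Gamma_e$ of $Y_e$ is a \emph{vertex of color $e$}. Its \emph{core} is $g(C_e)$, which does not depend on the representative $g$. We write $y\perp y'$ if the vertices $y$ and $y'$ have different colors and disjoint cores.
\end{definition}

The next lemma says that $\perp$ is generic, in a colored version of the sense of \cite[Definition 3.1]{MN23}. The lemma after it identifies the orbits and stabilizers in the associated complex.

\begin{lemma}\label{generic}
Given a color $e$ and finitely many vertices $y_1,\dots,y_r$ of other colors, there is $x\in Y_e$ with $x\perp y_i$ for all $i$.
\end{lemma}

\begin{proof}
The union of the cores of the $y_i$ is thin. It meets $C_e$ in a compact set, because elements of $\Gamma$ have compact support. Apply Lemma \ref{transversal} with $k=0$.
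\end{proof}

\begin{lemma}\label{orbits}
For $\sigma\neq\varnothing$, the map $g\Gamma_\sigma\mapsto(g\Gamma_e)_{e\in\sigma}$ is a bijection from $Y_\sigma$ to the set of pairwise $\perp$ tuples in $\prod_{e\in\sigma}Y_e$.
\end{lemma}

\begin{proof}
Lemma \ref{factor}(2) gives $\Gamma_\sigma=\bigcap_{e\in\sigma}\Gamma_e$, so the map is injective.

For surjectivity we induct on $|\sigma|$, the case $|\sigma|=1$ being trivial. Write $\sigma=\sigma'\sqcup\{e\}$. By induction, after translating a given tuple we may assume that its entries of colors $e'\in\sigma'$ are the cosets $\Gamma_{e'}$. Its remaining entry $g\Gamma_e$ satisfies $g(C_e)\cap C_{\sigma'}=\varnothing$. By Lemma \ref{factor}(1), we have $g=ab$ with $a\in\Gamma_{\sigma'}$ and $b\in\Gamma_e$. The tuple is therefore the image of $a\Gamma_\sigma$.
\end{proof}

Thus $\Gamma$ acts on the complex of pairwise $\perp$ tuples with stabilizers conjugate to the groups $\Gamma_\sigma$, and the quotient is a simplex. The following is a version of \cite[Proposition 3.2 and Theorem 3.3]{MN23} with finitely many colors. Using finitely many colors means that we need no uniform bounds on the stabilizers.

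\begin{proposition}\label{criterion}
Suppose that $G(W-C_\sigma)$ is boundedly acyclic for every nonempty $\sigma\subset\{1,\dots,N\}$. Then $H^q_b(G(W))=0$ for $1\leq q\leq N-2$.
\end{proposition}

\begin{proof}
Put $\mathcal C^k=\bigoplus_{|\sigma|=k}\ell^\infty(Y_\sigma)$, so that $\mathcal C^0=\R$. For $e\notin\sigma$, let $\varepsilon(\sigma,e)=(-1)^{\#\{e'\in\sigma\,:\,e'<e\}}$. Let
$$d_e\colon\ell^\infty(Y_\sigma)\to\ell^\infty(Y_{\sigma\cup e})$$
be $\varepsilon(\sigma,e)$ times the pullback, and set $d_e=0$ on the summands with $e\in\sigma$. Then $d=\sum_ed_e$ makes $\mathcal C^\bullet$ a complex of $\Gamma$-modules.

We claim that $\mathcal C^\bullet$ has a bounded linear contraction in degrees less than $N$. By Lemma \ref{generic}, there is an ultrafilter $\mathcal U_e$ on $Y_e$ that contains the set $\{x:x\perp y\}$ for every vertex $y$ of another color. For $e\notin\sigma$, $c\in\ell^\infty(Y_{\sigma\cup e})$ and $y\in Y_\sigma$, Lemma \ref{orbits} allows us to define
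$$(h_ec)(y)=\varepsilon(\sigma,e)\lim_{x\to\mathcal U_e}c(y,x).$$
Set $h_e=0$ on the summands whose index does not contain $e$. On those summands we have $h_ed_e=\id$. Also, $h_e$ anticommutes with $d_{e'}$ for $e'\neq e$, because
$$\varepsilon(\sigma\cup e',e)\,\varepsilon(\sigma\cup e,e')=-\varepsilon(\sigma,e)\,\varepsilon(\sigma,e').$$
Hence the chain map
$$\Pi_e=\id-dh_e-h_ed=\id-d_eh_e-h_ed_e$$
preserves each summand $\ell^\infty(Y_\sigma)$, and it vanishes on that summand if $e\notin\sigma$. So $\Pi_1\cdots\Pi_N$ is zero in degrees less than $N$. This product is chain homotopic to the identity through a bounded operator, which proves the claim.

Let $\mathcal Z^k$ be the kernel of $d$ on $\mathcal C^k$. By the claim, $\mathcal Z^1=\R$, and for $1\leq k\leq N-2$ the sequence
$$0\to\mathcal Z^k\to\mathcal C^k\to\mathcal Z^{k+1}\to0$$
is exact and splits as a sequence of Banach spaces. By the hypothesis, \eqref{same} and Proposition \ref{standard}(3), we have $H_b^a(\Gamma,\mathcal C^k)=0$ for all $a,k\geq1$. For $1\leq q\leq N-2$, the long exact sequences therefore give surjections
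$$(\mathcal Z^{q+1})^\Gamma/d(\mathcal C^q)^\Gamma\twoheadrightarrow H^1_b(\Gamma,\mathcal Z^q)\twoheadrightarrow\cdots\twoheadrightarrow H^q_b(\Gamma,\mathcal Z^1)=H_b^q(\Gamma).$$
The first group is zero, since $(\mathcal C^\bullet)^\Gamma$ is the augmented cochain complex of a simplex. Finally, $H_b^q(\Gamma)\cong H_b^q(G(W))$.
\end{proof}

We now combine the criterion with the main lemma. As in \cite{Zho24}, punctures are dealt with by joining them to infinity.

\begin{proposition}\label{punctured}
Let $H=F\times\R^3$ be as above, and let $J\subset H$ be a finite disjoint union of cells, points being allowed. Then $G(H-J)$ is boundedly acyclic.
\end{proposition}

\begin{proof}
Let $P$ be the set of zero-dimensional cells of $J$, and fix $N$. Every point $b=(w,x,y,z)$ of $H$ is the origin of a ray, namely $s\mapsto(w,x+s,y,z+sy)$. We choose rays $r_{b,e}$ with origin $b$, for $b\in P$ and $1\leq e\leq N$, one after another. At each step, Lemma \ref{baire} with $T=\{b\}$ moves the new ray so that, apart from its origin, it misses $J$ and all the earlier rays.

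Put $C_e=\bigcup_{b\in P}(r_{b,e}-\{b\})$. These are pairwise disjoint thin subsets of $W=H-J$. For every nonempty $\sigma$, the set $J\cup C_\sigma$ is a disjoint union of stars and of cells of positive dimension. By Lemmas \ref{mainlemma} and \ref{displace}, the group $G(W-C_\sigma)$ is boundedly acyclic. Now apply Proposition \ref{criterion} and let $N$ tend to infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The complement of a point in the standard sphere is contactomorphic to the standard $\R^{2n+1}$ \cite[Proposition 2.1.8]{Gei08}. Let $C_1,\dots,C_N$ be distinct points of $S^{2n+1}$. For nonempty $\sigma$, the manifold $S^{2n+1}-C_\sigma$ is $\R^{2n+1}$ minus a finite set, so Proposition \ref{punctured} applies to it. By Proposition \ref{criterion}, for all $N$, the group $G(S^{2n+1})$ is boundedly acyclic. Hence so is $\tG(S^{2n+1})$.

By the contact disc theorem \cite[Theorem 2.6.7]{Gei08}, every coorientation-preserving contactomorphism of the sphere is contact isotopic to one with compact support in $\R^{2n+1}$. After conjugating by a cut-off translation, any two of these have disjoint supports. So the group of components of the full contactomorphism group has an abelian subgroup of index at most two. Proposition \ref{standard}(2) finishes the proof.
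\end{proof}

\begin{proof}[Proof of Corollary \ref{euler}]
Only the nonvanishing of the Euler class needs an argument. Let $X$ be a closed complex hyperbolic manifold of complex dimension $n+1$. Its fundamental group acts on the sphere at infinity through $\mathrm{PU}(n+1,1)\subset\Cont_0(S^{2n+1},\xi_{\mathrm{st}})$. The associated flat bundle is isomorphic to the unit tangent bundle of $X$. Its Euler number is $\chi(X)$, which is nonzero by the Chern--Gauss--Bonnet formula.
\end{proof}

\section{Generalization}

In this section we prove Theorem \ref{general}. The point removed from the sphere is replaced by the skeleton of a page.

We use Giroux's open books in the form described in \cite[Section 3]{CM18} and \cite[Section 2]{HS24}. Let $B\subset V$ be the binding and $\theta\colon V-B\to\R/2\pi\mathbb Z$ the fibration. An \emph{ideal Giroux form} is a contact form $\beta$ for $\xi$ on $V-B$ with the following two properties. Its Reeb field $R_\beta$ satisfies $d\theta(R_\beta)>0$. On a tubular neighborhood $B\times D^2$ with polar coordinates $(r,\theta)$, it equals $d\theta+r^{-2}\eta$ for a contact form $\eta$ on $B$.

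Such a form makes every page a Liouville manifold of finite type, and its Reeb flow induces exact symplectomorphisms between the pages. The hypothesis of Theorem \ref{general} means that, for some such $\beta$, the page $P=\theta^{-1}(0)$ is Weinstein with all critical points of index at most $n-1$. Let $P'=\theta^{-1}(\pi)$, and let $K$ and $K'$ be the skeleta of $P$ and $P'$.

The next lemma goes back to Giroux; see \cite[Proposition 3.5]{CM18} and \cite[Section 2]{HS24}. We recall the construction because we need the skeleta to be invariant.

\begin{lemma}\label{flow}
There is a contact flow $\varphi_t$ on $V$ that preserves $K$ and $K'$ and has the following property. Given a compact subset of $V-K$ and a neighborhood of $K'$, the map $\varphi_t$ carries the former into the latter for all large $t$.
\end{lemma}

\begin{proof}
Put $s=r^{-2}$. Choose a positive function $u$ that equals $1$ outside the tubular neighborhood and depends only on $s$ inside it, with $0\leq su'\leq u/2$ and with $u=c\sqrt s$ near $B$ for a constant $c$. Let $X$ be the contact vector field with $\beta(X)=u\sin\theta$. Near $B$, its Hamiltonian for the smooth form $r^2\beta$ is $cr\sin\theta$, so $X$ extends to $V$. On the tubular neighborhood,
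$$X=(u-su')\sin\theta\,\partial_\theta+u'\sin\theta\,R_\eta+su\cos\theta\,\partial_s .$$
Outside it, $d\theta(X)=\sin\theta\,d\theta(R_\beta)$. So $d\theta(X)$ is a positive multiple of $\sin\theta$ on $V-B$.

Along $P$, the field $X$ is a positive multiple of the Liouville field. Along $P'$, it is a negative multiple. It crosses $B$ from $P$ to $P'$. It follows that $K$ and $K'$ are invariant, that $K$ is a repeller, and that $K'$ is an attractor.

Off the invariant hypersurface $P\cup B\cup P'$, the function $\cos\theta$ decreases strictly along orbits. So every $\omega$-limit set lies in this hypersurface, where all orbits outside $K$ converge to $K'$. Hence the basin of $K'$ is $V-K$.
\end{proof}

\begin{lemma}\label{complement}
The manifold $V-K$ is contactomorphic to $H=F\times\R^3$ for some connected Weinstein manifold $F$ of finite type and dimension $2n-2$.
\end{lemma}

\begin{proof}
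By Cieliebak's splitting theorem \cite[Theorem 14.16]{CE12}, the subcritical manifold $P$ is Weinstein deformation equivalent to a product $F\times\C$, and hence exact symplectomorphic to it. The manifold $F$ is connected because $V$, and therefore $P$, is connected. Exact symplectomorphic manifolds have contactomorphic contactizations. So it suffices to identify $M=V-K$ with $M'=(P'\times\R,\beta|_{P'}+dz)$. We use a standard back-and-forth argument.

Let $\varphi'_t$ be the contact flow of $-(Z'+z\partial_z)$ on $M'$, where $Z'$ is the Liouville field of $P'$. It contracts $M'$ onto $K'$. Let $U\subset M'$ be the product of the interior of a Liouville domain containing $K'$ with a short interval around $0$. It is forward invariant under $\varphi'$. The Reeb flow of $\beta$ identifies $U$ with a neighborhood of $K'$ in $M$, so $G(U)$ acts on both $M$ and $M'$. By Lemma \ref{flow}, there is a smaller neighborhood $U_0$ of $K'$ whose forward $\varphi$-orbit stays in $U$.

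Call an embedding of a compact set $A\subset M$ into $M'$ \emph{admissible} if it is the restriction of $g'^{-1}g$, where $g$ and $g'$ are contactomorphisms of $M$ and $M'$ with $g(A)\subset U$. We claim that it then extends to an admissible embedding of any compact set $A_1\supset A$.

Cutting off $\varphi'$ gives $c\in G(U)$ with $cg(A)\subset U_0$. Replacing $(g,g')$ by $(cg,cg')$ does not change the embedding of $A$, so we may assume $g(A)\subset U_0$. Choose $t>0$ with $\varphi_tg(A_1)\subset U$. Cutting off $\varphi$ gives $k\in G(U)$ that agrees with $\varphi_t$ on $g(A)$. Then $k^{-1}\varphi_tg$ agrees with $g$ on $A$ and maps $A_1$ into $U$. This proves the claim.

The same argument, with the roles of $M$ and $M'$ exchanged, extends the inverse of an admissible embedding. Alternating the two constructions along exhaustions of $M$ and $M'$ gives a contactomorphism $M\to M'$.
\end{proof}

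\begin{proof}[Proof of Theorem \ref{general}]
Order the critical points of the Morse function on $P$ by nondecreasing value. Let $K_i$ be the union of the stable manifolds of the first $i$ of them. We get compact sets
$$\varnothing=K_0\subset K_1\subset\dots\subset K_l=K.$$
The Liouville form vanishes on stable manifolds, and these have dimension at most $n-1$. So $K_{i+1}-K_i$ is a cell in $V-K_i$. We prove the following statement by downward induction on $i$.

\begin{itemize}
\item[$(*_i)$] For every finite disjoint union $J$ of cells in $V-K_i$, the group $G(V-K_i-J)$ is boundedly acyclic.
\end{itemize}

The statement $(*_l)$ follows from Lemma \ref{complement} and Proposition \ref{punctured}. Assume $(*_{i+1})$, and let $J$ be as in $(*_i)$. Put $W=V-K_i-J$ and $C=K_{i+1}-K_i$, and fix $N$. Applying Lemma \ref{baire} $N$ times with $T=K_i$, we find contactomorphisms $g_1,\dots,g_N$ of $V$ that fix $K_i$ pointwise and for which the sets
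$$J,\quad C_1=g_1(C),\quad\dots,\quad C_N=g_N(C)$$
are pairwise disjoint. The $C_e$ are thin subsets of $W$.

Let $\sigma$ be nonempty and choose $e\in\sigma$. Then $g_e^{-1}$ maps $W-C_\sigma$ onto $V-K_{i+1}-J'$, where
$$J'=g_e^{-1}\bigl(J\cup C_{\sigma-\{e\}}\bigr).$$
The set $J'$ is a finite disjoint union of cells in $V-K_i$, and it misses $C$. So it is a finite disjoint union of cells in $V-K_{i+1}$. By $(*_{i+1})$, the group $G(W-C_\sigma)$ is boundedly acyclic. Proposition \ref{criterion} gives $H^q_b(G(W))=0$ for $1\leq q\leq N-2$. Since $N$ is arbitrary, $(*_i)$ follows.

Finally, $(*_0)$ with $J=\varnothing$ says that $G(V)=\Cont_0(V,\xi)$ is boundedly acyclic. So is its universal cover, by Proposition \ref{standard}(1).
\end{proof}

\end{document}
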